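\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

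\title{Polynomial decay of correlations for H\"older \\ observables of nonuniformly hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For almost every time change of a nonuniformly hyperbolic flow with polynomial tails, we prove that correlations of all H\"older observables decay at the optimal rate, and we identify the leading term.
We require no smoothness in the flow direction, no contact structure, no stable foliation for the flow, and no contraction between returns.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Suppose that a flow $T_t:M\to M$ preserves a probability measure $\mu_M$.
For bounded observables $v,w$ with means $\bar v,\bar w$, write
$\rho_{v,w}(t)=\int_M v\;w\circ T_t\,d\mu_M-\bar v\bar w$.
A basic problem is to determine how quickly $\rho_{v,w}$ decays when the flow is hyperbolic and the observables are H\"older.

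In discrete time there is a general answer, going back to Young~\cite{Young98,Young99}. If the return time to a uniformly hyperbolic set has tails $O(n^{-\beta})$, $\beta>1$, then in the aperiodic case correlations are $O(n^{-(\beta-1)})$.
Sarig~\cite{Sarig02} and Gou\"ezel~\cite{Gouezel04} showed that this is sharp.

For flows, the neutral direction has to be controlled as well.
The methods that reach H\"older observables, such as~\cite{Dolgopyat98a,Liverani04,BDL18,TZ23}, exploit smooth foliations, a contact form, or low dimension.
The rapid mixing method of Dolgopyat~\cite{Dolgopyat98b} needs only a Diophantine condition. It was adapted to polynomial tails by Melbourne~\cite{M09,M18} and by B\'alint, Butterley \& Melbourne~\cite{BBM}.
The last paper proves the rate $O(t^{-(\beta-1)})$ for a large class of flows, with the infinite horizon Lorentz gas as the main example. Further applications appear in~\cite{BCF23,LMM}.

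The results of~\cite{BBM} carry two restrictions that have no counterpart in discrete time.
First, one observable must have a large number of derivatives along the flow. For H\"older observables, interpolation then gives only a small power of $t$.
Second, the flow must satisfy a hypothesis, condition~(H), which makes the return time cohomologous, through a bounded H\"older function, to one that is constant along stable leaves.

In this paper we remove the second restriction for all flows, and the first for almost all flows.
Let $\varphi:Y\to\R^+$ be the return time, with $\mu(\varphi>t)=O(t^{-\beta})$.
The orbits that make no return during $[0,t]$ contribute
\[
\rho^0_{v,w}(t)=\frac{1}{|\varphi|_1}\int_Y\int_0^{(\varphi(y)-t)^+}\big(v(T_uy)-\bar v\big)\big(w(T_{u+t}y)-\bar w\big)\,du\,d\mu
\]
to the correlation function, and clearly $\rho^0_{v,w}(t)=O(t^{-(\beta-1)})$.
We prove that
\begin{equation} \label{eq:main}
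\rho_{v,w}(t)=\rho^0_{v,w}(t)+O(t^{-\zeta+\eps}), \qquad \zeta=\min\{\beta,\,2(\beta-1)\}.
\end{equation}
Since $\zeta>\beta-1$, this gives the rate $O(t^{-(\beta-1)})$ together with its leading term.

Our main result is Theorem~\ref{thm:time}. It says that, for any nontrivial nonuniformly hyperbolic flow, formula~\eqref{eq:main} holds for {\em all H\"older observables} after almost every time change.
For a given H\"older exponent and a given $\eps$, ``almost every'' refers to Lebesgue measure on a finite-dimensional space of time changes, which may be taken to be polynomials.
Without any time change, \eqref{eq:main} holds under the Diophantine condition of~\cite{BBM} when one observable is smooth enough along the flow (Theorem~\ref{thm:fixed}).
Condition~(H) is not used in either result. Section~\ref{sec:noH} gives an example where it fails for an open and dense set of time changes.

The closest earlier asymptotic formula is due to Melbourne \& Terhesiu~\cite{MT17}. It has essentially the same error term. It applies to semiflows, for observables supported near $Y$, one of which is smooth in the flow direction.

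\begin{rmk}
(a) The proof uses no twisted transfer operators.
The orbits that return at least once, but at most $t^\eps$ times, have probability $O(t^{-\beta+C\eps})$, which is almost a full power below $t^{-(\beta-1)}$.
So once $\rho^0_{v,w}$ is split off, factors of $t^\eps$ are harmless.
This lets us replace every function by one with memory $(\log t)^2$, which disposes of condition~(H).
It also means that a very weak cancellation at high frequencies suffices, and this is supplied by a Borel-Cantelli argument.
\\
(b) Two devices are borrowed from the theory of weakly dependent random variables.
The expansion in Section~\ref{sec:low} is of the kind introduced by Tikhomirov~\cite{Tikhomirov80} and Heinrich~\cite{Heinrich82}.
The resampling in Section~\ref{sec:high} follows the idea of the conditional Cram\'er condition of G\"otze \& Hipp~\cite{GotzeHipp83}.
For independent variables, polynomial Cram\'er conditions and their generic validity are studied by Angst \& Poly~\cite{AngstPoly17}.
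\\
(c) We do not show that the good time changes form an open set, and we prove nothing about exponential rates.
For an individual flow, the result for H\"older observables is conditional on the vanishing of the exponent in Definition~\ref{def:kappa}. Proposition~\ref{prop:dim} gives a criterion for this.
\end{rmk}

Part~I treats suspension flows over a two-sided shift with countably many symbols.
Part~II transfers the results to flows on a metric space and discusses examples.
Numbered references to~\cite{BBM} are to the revision of 10 November 2018.

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$ for some constant $C$, and $A\asymp B$ means $A\ll B\ll A$.
Birkhoff sums are written $f_n=\sum_{j=0}^{n-1}f\circ F^j$, and $\star$ denotes convolution on $\R$.

\part{Mixing rates for tempered flows}

Section~\ref{sec:GM} lists the properties of Gibbs-Markov measures that we need.
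Section~\ref{sec:temp} introduces tempered flows and states the two main results of this part, Theorems~\ref{thm:poly} and~\ref{thm:ae}.
Their proofs occupy Sections~\ref{sec:poly} and~\ref{sec:kappa}.

\section{Gibbs-Markov measures}
\label{sec:GM}

Let $\cA$ be a finite or countable alphabet, and let $F$ be the left shift on $\Sigma=\cA^\Z$.
Write $x\sim_n x'$ if $x_i=x_i'$ for $|i|\le n$.
The cylinder defined by a word $\mathbf a$ is denoted $[\mathbf a]$, and the empty word gives $\Sigma$.

\begin{defn} \label{def:GM}
An $F$-invariant probability measure $\mu$, positive on cylinders, is {\em Gibbs-Markov} if there are constants $C_1\ge1$, $\theta\in(0,1)$ such that
\begin{equation} \label{eq:dist}
\Big|\log\frac{\mu[\mathbf{a}\mathbf{c}\mathbf{a}']\;\mu[\mathbf c]}{\mu[\mathbf{a}\mathbf{c}]\;\mu[\mathbf{c}\mathbf{a}']}\Big|\le C_1\theta^{|\mathbf c|}
\quad\text{for all words $\mathbf a,\mathbf c,\mathbf a'$,}
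\end{equation}
and
\begin{equation} \label{eq:mix}
\Big|\int H_1H_2\,d\mu-\int H_1\,d\mu\int H_2\,d\mu\Big|\le C_1\theta^n|H_1|_\infty|H_2|_\infty
\end{equation}
whenever $n\ge1$, $H_1$ depends only on $(x_i)_{i\le0}$, and $H_2$ depends only on $(x_i)_{i\ge n}$.
\end{defn}

The itineraries of a full branch Gibbs-Markov map are distributed according to such a measure.
Indeed,~\eqref{eq:dist} is bounded distortion and~\eqref{eq:mix} follows from exponential continued fraction mixing; see~\cite[Section~1]{AD01}.

Taking $\mathbf c$ empty in~\eqref{eq:dist} gives
\begin{equation} \label{eq:quasi}
\int H_1H_2\,d\mu\asymp\int H_1\,d\mu\int H_2\,d\mu
\end{equation}
for $H_1,H_2\ge0$ depending on $(x_i)_{i\le0}$ and $(x_i)_{i\ge1}$ respectively.

For $x\in\Sigma$ and $a\in\cA$, let $x^a$ be the sequence obtained by replacing $x_0$ with $a$.
Let $m$ be the product of $\mu$ and the distribution $(\mu[a])_{a\in\cA}$, a probability measure on $\Sigma\times\cA$.
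For $0\le\ell\le\infty$, let $q_\ell(x,a)$ be the conditional probability that the zeroth symbol is $a$, given the symbols $x_i$ with $0<|i|\le\ell$.

\begin{prop} \label{prop:resample}
Uniformly in $\ell\ge0$,
\begin{itemize}
\parskip=-2pt
\item[(a)] $q_\ell(x,a)\asymp\mu[a]$,
\item[(b)] $\int H(x^a)\,dm\asymp\int H\,d\mu$ for $H\ge0$,
\item[(c)] $\int\sum_a q_\ell(x,a)H(x^a)\,d\mu=\int H\,d\mu+O(\theta^\ell|H|_\infty)$ for bounded $H$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathbf c,\mathbf c'$ be words of length $\ell$.
By two applications of~\eqref{eq:dist}, the ratio $\mu[\mathbf a\mathbf c\,a\,\mathbf c'\mathbf a']/\mu[\mathbf c\,a\,\mathbf c']$ is within a factor $e^{\pm2C_1\theta^\ell}$ of a quantity that does not depend on $a$.
Hence $|\log(q_n/q_\ell)|\le4C_1\theta^\ell$ for $n\ge\ell$. By martingale convergence this holds for $n=\infty$ too.
The three statements follow, since $q_0(x,a)=\mu[a]$ and $\int H\,d\mu=\int\sum_aq_\infty(x,a)H(x^a)\,d\mu$.
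\end{proof}

\section{Tempered flows}
\label{sec:temp}

Fix a Gibbs-Markov measure $\mu$, constants $\beta>1$ and $K\ge1$, and a function $\Phi:\Sigma\to[1,\infty)$ that depends only on $x_0$ and satisfies
$\mu(\Phi>t)=O(t^{-\beta})$.
We may increase $K$ and $\theta\in(0,1)$ whenever convenient.

A function $f:\Sigma\to\R$ is {\em tempered} if
\[
|f|\ll\Phi \qquad\text{and}\qquad |f(x)-f(x')|\ll\Phi(x)^K\theta^n \quad\text{for all $x\sim_nx'$, $n\ge0$.}
\]
In that case $|f(x)-f(x')|\ll\omega_n(x)$, where $\omega_n=\min\{\Phi,\Phi^K\theta^n\}$.
For $c\in(0,1)$ we have $\omega_n\le\Phi^{1+c(K-1)}\theta^{cn}$. Taking $c$ small, we find $\gamma\in(\theta,1)$ such that
\begin{equation} \label{eq:omega}
\textstyle\int\omega_n\,d\mu\ll\gamma^n.
\end{equation}

\begin{defn}
Let $\varphi$ be tempered with $\inf\varphi>0$.
The suspension flow $F_t$ on $\Sigma^\varphi=\{(x,u):0\le u<\varphi(x)\}$, with invariant measure $\mu^\varphi=\mu\times{\rm Lebesgue}/|\varphi|_1$, is called a {\em tempered flow}.
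\end{defn}

Observables $v:\Sigma^\varphi\to\R$ are extended by zero to $\Sigma\times\R$.
Let $\cH$ be the space of those for which
\[
\|v\|=|v|_\infty+\sup_{n\ge0}\,\sup_{x\sim_nx'}\,\frac{1}{\Phi(x)^K\theta^n}\int_\R|v(x,u)-v(x',u)|\,du
\]
is finite. This space contains the constants, because $\varphi$ is tempered.

For $r>0$, write $r=k+\alpha$ with $k\in\Z$ and $\alpha\in(0,1]$.
Let $|w|_{(r)}$ be the $C^{k,\alpha}$ norm of the curve $t\mapsto w\circ F_t$ in $L^1(\mu^\varphi)$.
Let $\cH^r$ be the space with norm $\|w\|_r=\|w\|+|w|_{(r)}$.
For $r\le1$, membership only asks in addition that $|w\circ F_t-w|_1\ll|t|^r$, so jumps along the flow are allowed.

Next we measure how far the roof function is from being arithmetic.
For tempered $f$, define the {\em delay} caused by changing one symbol,
\[
D_f(x,a)=\sum_{j\in\Z}\big(f(F^jx^a)-f(F^jx)\big).
\]
For $j\neq0$, the $j$th term is $O(\omega_{|j|-1}(F^jx))$.
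By~\eqref{eq:omega}, the series converges absolutely in $L^1(m)$.
It also converges at every $(x,a)$ for which $x$ contains only finitely many distinct symbols.

\begin{defn} \label{def:kappa}
Set $\Xi_f(b)=\int|1-e^{ibD_f}|^2\,dm$ for $b\in\R$.
The {\em Cram\'er exponent} of $f$ is
\[
\kappa(f)=\limsup_{b\to\infty}\frac{\log(1/\Xi_f(b))}{\log b}\in[0,\infty].
\]
\end{defn}

Let $\Gamma_t=\{(x,u)\in\Sigma^\varphi:u+t<\varphi(x)\}$ and
$\rho^0_{v,w}(t)=\int_{\Gamma_t}(v-\bar v)\,(w-\bar w)\circ F_t\,d\mu^\varphi$.
Note that
\begin{equation} \label{eq:Gamma}
\mu^\varphi(\Gamma_t)=|\varphi|_1^{-1}\int_t^\infty\mu(\varphi>u)\,du\ll t^{-(\beta-1)}.
\end{equation}
Recall that $\zeta=\min\{\beta,2(\beta-1)\}$.

\begin{thm} \label{thm:poly}
Let $F_t$ be a tempered flow, and let $r>0$, $\eps\in(0,1)$.
Suppose that $\kappa(\varphi)<\eps r/(5\beta^2)$.
Then there is a constant $C>0$ such that
\[
|\rho_{v,w}(t)-\rho^0_{v,w}(t)|\le C\|v\|\|w\|_r\,t^{-\zeta+\eps}
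\quad\text{for all $v\in\cH$, $w\in\cH^r$, $t>1$.}
\]
In particular, $\rho_{v,w}(t)=O(t^{-(\beta-1)})$ if $\eps\le\beta-1$.
\end{thm}

\begin{thm} \label{thm:ae}
Let $f^0,f^1,\dots,f^k$ be tempered, $k\ge2$.
Suppose that the delays of $f^1,\dots,f^k$ are linearly independent in $L^1(m)$.
Then
\[
\kappa(f^0+\lambda_1f^1+\dots+\lambda_kf^k)\le\frac{2}{k-1}
\quad\text{for Lebesgue almost every $\lambda\in\R^k$.}
\]
\end{thm}

\section{Polynomial mixing for tempered flows}
\label{sec:poly}

In this section we prove Theorem~\ref{thm:poly}.
We may assume that $\bar v=\bar w=0$, that $\|v\|\le1$ and $\|w\|_r\le1$, and that $t$ is large.
The time $t$ is fixed throughout, and $\tau$ denotes a variable time.
Set
\[
\ell=[(\log t)^2],\qquad L=6\ell,\qquad B=t^{\eps/(10\beta)},\qquad \delta=t^{-\beta/r}.
\]
A quantity is {\em negligible} if it is $O(t^{-p})$ for every $p$. For example, $\theta^\ell$ and $\gamma^\ell$ are negligible.
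Implied constants never depend on $t$, $v$ or $w$.

Fix a smooth even function $\psi$, supported in $[-2,2]$, with $\psi\equiv1$ on $[-1,1]$.
For $c>0$, let $\chi_c$ be the function with Fourier transform $\int e^{-ib\tau}\chi_c(\tau)\,d\tau=\psi(cb)$.
Then $\chi_c(\tau)=c^{-1}\chi_1(\tau/c)$, where $\chi_1$ is a Schwartz function with integral $1$ and vanishing higher moments.

\subsection{Blocks and smoothing}

We group the returns into blocks of length $L$.
Let $\xi_j=\varphi_L\circ F^{jL}$ be the duration of the $j$th block, with mean $\bar\xi=L|\varphi|_1$.
Define $v^*(x,u)=v(F_u(x,0))$ for $0\le u<\xi_0(x)$, and $v^*(x,u)=0$ otherwise. Define $w^*$ similarly.

For bounded $H$ we have $\int H\,d\mu^\varphi=\bar\xi^{-1}\int\int_0^{\xi_0}H(F_u(x,0))\,du\,d\mu$.
Hence $\rho_{v,w}(\tau)=\bar\xi^{-1}\sum_{n\ge0}I_n(\tau)$ for $\tau\ge0$, where
\[
I_n(\tau)=\int_\Sigma\int_\R v^*(x,u)\,w^*(F^{nL}x,\,u+\tau-\xi_0-\dots-\xi_{n-1})\,du\,d\mu.
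\]
For $n\ge1$, the function $I_n$ vanishes on the negative axis.
Let $I=\sum_{n\ge1}I_n$, and note that $|I|\le\bar\xi$.

\begin{prop} \label{prop:few}
Let $\Omega=\{\xi_0+\dots+\xi_n\ge\tau\}$. Uniformly in $n\ge1$, $\tau\ge0$ and the block length $L\ge1$,
\[
\mu(\Omega)\ll(nL)^{\beta+1}(1+\tau)^{-\beta},
\qquad
|I_n(\tau)|\le\int_\Omega\min\{\xi_0,\xi_n\}\,d\mu\ll L(nL)^{\beta+1}(1+\tau)^{-\beta}.
\]
\end{prop}

\begin{proof}
In the definition of $I_n(\tau)$, the variable $u$ is confined to the intersection of two intervals, of lengths $\xi_0$ and $\xi_n$. This intersection is empty outside $\Omega$. That proves the first inequality for $I_n$.

The other bounds are trivial for $\tau\le1$.
For $\tau>1$, the set $\Omega$ is covered by the sets $\Omega_i=\{\Phi\circ F^i\ge c\tau/(nL)\}$, $0\le i<(n+1)L$, where $c>0$ is a constant.
Each has measure $O((nL/\tau)^\beta)$.
For each $i$, at least one of the blocks $0$ and $n$ does not contain $i$.
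Its duration is bounded by a constant times a sum of $L$ terms $\Phi\circ F^j$ with $j\neq i$.
By~\eqref{eq:quasi}, $\int_{\Omega_i}\min\{\xi_0,\xi_n\}\,d\mu\ll L\mu(\Omega_i)$. Now sum over $i$.
\end{proof}

If $H:\R\to\R$ vanishes on the negative axis, write $H^\flat(\tau)=e^{-\tau/t}H(\tau)$.
The Fourier transform of $H^\flat$ at $b$ is the Laplace transform $\widehat H(s)$, where from now on
\[
s=t^{-1}+ib.
\]

\begin{prop} \label{prop:smooth}
$\rho_{v,w}(t)-\rho^0_{v,w}(t)=e\,\bar\xi^{-1}(I^\flat\star\chi_\delta)(t)+O(L^{\beta+2}t^{-\beta})$.
\end{prop}

\begin{proof}
Let $J_n$ be defined like $I_n$, but with block length $1$.
Then $\rho^0_{v,w}=|\varphi|_1^{-1}J_0$ and $I_0=\sum_{n=0}^{L-1}(L-n)J_n$ on $[0,\infty)$.
Applying Proposition~\ref{prop:few} to $J_1,\dots,J_{L-1}$, we obtain
\[
\rho_{v,w}(\tau)-\rho^0_{v,w}(\tau)=\bar\xi^{-1}I(\tau)+O(L^{\beta+2}t^{-\beta})
\quad\text{for $|\tau-t|\le1$.}
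\]
Let $R(\tau)=\int_{\Sigma^\varphi\setminus\Gamma_t}v\;w\circ F_\tau\,d\mu^\varphi$.
Then $R(t)=\rho_{v,w}(t)-\rho^0_{v,w}(t)$.
Since $\mu^\varphi(\Gamma_{t-1}\setminus\Gamma_{t+1})\ll t^{-\beta}$, we also have
\[
R(\tau)=\bar\xi^{-1}I(\tau)+O(L^{\beta+2}t^{-\beta})\quad\text{for $|\tau-t|\le1$.}
\]
The function $e^{-\tau/t}R(\tau)$ has bounded $C^{k,\alpha}$ norm on $[t-1,t+1]$, where $r=k+\alpha$.
Expand it by Taylor's theorem at $t$ and integrate against $\chi_\delta(t-\tau)$.
The range $|\tau-t|>1$ contributes negligibly, both to the moments of $\chi_\delta$ and to $I^\flat\star\chi_\delta$.
Hence $\bar\xi^{-1}(I^\flat\star\chi_\delta)(t)=e^{-1}R(t)+O(\delta^r+L^{\beta+2}t^{-\beta})$. Finally, $\delta^r=t^{-\beta}$.
\end{proof}

\subsection{Localization}
\label{sec:loc}

For the rest of Section~\ref{sec:poly}, we assume that $|b|\le2/\delta$.
Define
\[
E_j=e^{-s\xi_j},\qquad
\hat v=\int_0^{\xi_0}e^{-s(\xi_0-u)}v^*(\cdot,u)\,du,\qquad
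\hat w=\int_0^{\xi_0}e^{-su}w^*(\cdot,u)\,du.
\]
A change of variables gives
\begin{equation} \label{eq:In}
\widehat I_n(s)=\int\hat v\,E_1\cdots E_{n-1}\;\hat w\circ F^{nL}\,d\mu,\qquad n\ge1.
\end{equation}
Here $|\hat v|,|\hat w|\le t$. Also $|E_j|\le e^{-1/t}$, since $\xi_j\ge1$ for large $t$.
So the terms with $n>t^2$ have negligible sum.

Let $v_s$ and $w_s$ be defined like $\hat v$ and $\hat w$, but with block length $1$. Then
\[
\hat v=\sum_{i=0}^{L-1}v_s\circ F^i\prod_{i<j<L}e^{-s\varphi}\circ F^j,
\qquad
\hat w=\sum_{i=0}^{L-1}w_s\circ F^i\prod_{0\le j<i}e^{-s\varphi}\circ F^j.
\]
Thus $E_j$, $\hat v$ and $\hat w$ are built from shifts of the three functions $e^{-s\varphi}$, $v_s$, $w_s$, which are bounded by $1$, $t$, $t$ respectively.
Fix a symbol $o\in\cA$, and let $\pi x$ be the sequence obtained by replacing $x_i$ with $o$ for all $|i|>\ell$.
To {\em localize} an expression means to replace each of these three functions $H$ by $H\circ\pi$.

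\begin{prop} \label{prop:loc}
Localization changes each of $E_j$, $\hat v\circ F^{jL}$, $\hat w\circ F^{jL}$ by a negligible amount in $L^1(\mu)$.
The localized functions are bounded by $1$, $Lt$, $Lt$ respectively, and depend only on the $x_i$ with $jL-\ell\le i<(j+1)L+\ell$.
\end{prop}

\begin{proof}
Each of the three functions $H$ satisfies $|H-H\circ\pi|\ll(1+|s|)\Phi^{K+1}\theta^\ell$.
This is negligible outside the set $\{\Phi^{K+1}>\theta^{-\ell/2}\}$.
That set has negligible measure and $|H|\le t$, so $|H-H\circ\pi|_1$ is negligible.
The first statement follows by replacing one factor at a time. The second is immediate.
\end{proof}

In particular, for $n\le t^2$, localization has a negligible effect on~\eqref{eq:In} and on the similar integrals below.

\subsection{High frequencies}
\label{sec:high}

Write $D=D_\varphi$ and $\Xi=\Xi_\varphi$.

\begin{prop} \label{prop:Xi}
$\Xi(b)\gg B^{-2}$ for $B^{-1}\le|b|\le2/\delta$.
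\end{prop}

\begin{proof}
Let $\kappa_0=\eps r/(5\beta^2)$, so that $\delta^{\kappa_0}=B^{-2}$.
By hypothesis there is $b_0\ge1$ with $\Xi(b)\ge|b|^{-\kappa_0}$ for $|b|\ge b_0$. This proves the result for $|b|\ge b_0$.

For $0<|b|<b_0$, choose an integer $k$ with $k|b|\in[b_0,2b_0]$.
Since $|1-e^{iky}|\le k|1-e^{iy}|$, we get $\Xi(b)\ge k^{-2}\Xi(kb)\gg b^2$.
\end{proof}

\begin{lemma} \label{lem:high}
The sum $\sum_{n>B^3}|\widehat I_n(s)|$ is negligible, uniformly for $B^{-1}\le|b|\le2/\delta$.
\end{lemma}

\begin{proof}
It suffices to treat each $n$ with $B^3<n\le t^2$, and we may localize~\eqref{eq:In}.
Let $i_j=jL+3\ell$ be the middle of the $j$th block, and define
\[
S=\sum_{|i|\le\ell}\varphi\circ\pi\circ F^i,
\qquad
\sigma_s(x)=\sum_aq_\ell(x,a)\,e^{-sS(x^a)}.
\]
Both functions depend only on the $x_i$ with $|i|\le2\ell$.

The localized integrand has the form $H\prod_{j=1}^{n-1}e^{-sS}\circ F^{i_j}$, where $|H|\le(Lt)^2$ and $H$ does not depend on any of $x_{i_1},\dots,x_{i_{n-1}}$.
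So $x_{i_j}$ occurs only in the $j$th factor of the product.
Applying Proposition~\ref{prop:resample}(c) at $i_1,\dots,i_{n-1}$ in turn, we replace each $e^{-sS}$ by $\sigma_s$, with negligible total error.
The functions $|\sigma_s|\circ F^{i_j}$ depend on windows that are at least $2\ell$ apart. By~\eqref{eq:mix},
\begin{equation} \label{eq:power}
|\widehat I_n(s)|\le(Lt)^2\Big(\int|\sigma_s|\,d\mu\Big)^{n-1}+\text{negligible}.
\end{equation}

By Proposition~\ref{prop:resample}(a,b), $\int|\sigma_s-\sigma_{ib}|\,d\mu\ll t^{-1}\int S\,d\mu\ll\ell/t$.
Next,
\[
1-|\sigma_{ib}(x)|\ge\tfrac12\big(1-|\sigma_{ib}(x)|^2\big)
=\tfrac14\sum_{a,a'}q_\ell(x,a)q_\ell(x,a')\big|e^{ibS(x^a)}-e^{ibS(x^{a'})}\big|^2.
\]
Since $(x^{a'})^a=x^a$, another application of Proposition~\ref{prop:resample}(a,b) gives
\[
\int(1-|\sigma_{ib}|)\,d\mu\gg\int\big|1-e^{ib(S(x^a)-S(x))}\big|^2\,dm.
\]
By~\eqref{eq:omega} and Proposition~\ref{prop:resample}(b), $\int|S(x^a)-S(x)-D(x,a)|\,dm\ll\ell\gamma^\ell$.
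Hence the last integral differs negligibly from $\Xi(b)$.

As $\ell/t=o(B^{-2})$, Proposition~\ref{prop:Xi} shows that $\int|\sigma_s|\,d\mu\le1-cB^{-2}$ for some constant $c>0$.
For $n>B^3$, the right-hand side of~\eqref{eq:power} is therefore negligible.
\end{proof}

\subsection{Low frequencies}
\label{sec:low}

Let $\Delta_j=E_j-1$.
Fix an integer $Q$, depending only on $\beta$ and $\eps$, such that $B^{Q/2}\ge t^{\beta+10}$.
Define
\begin{alignat*}{2}
\widehat V(s) & =\sum_{k=0}^{Q}\int\hat v\,\Delta_1\cdots\Delta_k\,d\mu, & \qquad
\widehat W(s) & =\sum_{k=0}^{Q-1}\int\Delta_1\cdots\Delta_k\;\hat w\circ F^{(k+1)L}\,d\mu, \\
\widehat U(s) & =-\frac1s\sum_{k=0}^{Q-1}\int\Delta_0\Delta_1\cdots\Delta_k\,d\mu, & \qquad
\widehat G(s) & =\sum_{n=1}^{Q}\int\hat v\,\Delta_1\cdots\Delta_{n-1}\;\hat w\circ F^{nL}\,d\mu.
\end{alignat*}

\begin{prop} \label{prop:UVW}
These are Laplace transforms of functions $U,V,W,G$ on $[0,\infty)$, each of which is $O(L^{\beta+2}(1+\tau)^{-\beta})$.
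Moreover, $\int V=\int W=0$ and $\int U=\bar\xi$.
\end{prop}

\begin{proof}
Multiplying out a product of the $\Delta_j$ gives at most $2^Q$ terms $\pm e^{-s\xi_*}$, where $\xi_*$ is a sum of some of the $\xi_j$ involved.
Now $\hat v\,e^{-s\xi_*}$ is the Laplace transform of $\tau\mapsto v^*(x,\xi_0+\xi_*-\tau)$.
This is bounded by $1$ and vanishes unless $0\le\tau\le\xi_0+\dots+\xi_Q$.
So the bound for $V$ follows from the first estimate in Proposition~\ref{prop:few}.

The same argument applies to $W$. It also applies to $U$, because $-\Delta_0/s$ is the function $\hat v$ for the observable $v\equiv1$.
Each term of $G$ has the same form as $I_n$, with $\xi_1+\dots+\xi_{n-1}$ replaced by $\xi_*$, so it is bounded by $\int_\Omega\min\{\xi_0,\xi_n\}\,d\mu$.

Finally, let the Laplace variable tend to $0$. Only the terms with $k=0$ survive, giving $\int V=\bar\xi\bar v$, $\int W=\bar\xi\bar w$ and $\int U=\bar\xi$.
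\end{proof}

For $H:\R\to\R$, let $|H|_*=\sup_\tau(1+|\tau|)^\beta|H(\tau)|$.
If $\tau=\tau_1+\dots+\tau_k$, then $(1+|\tau|)^\beta\le k^\beta\sum_i(1+|\tau_i|)^\beta$. Hence
\begin{equation} \label{eq:alg}
|H_1\star H_2|_*\ll|H_1|_*|H_2|_*,
\qquad
|H^{\star k}|_*\le k^{\beta+1}|H|_1^{k-1}|H|_*.
\end{equation}

\begin{prop} \label{prop:inverse}
We have $|\widehat U(s)|\ge\bar\xi/2$ for $|b|\le2/B$.
The function $\psi(Bb)/\widehat U(s)$ of $b$ is the Fourier transform of a function $\Lambda$ with $|\Lambda|_*\ll B^{2\beta}$.
\end{prop}

\begin{proof}
Let $H=\chi_{B/2}-\bar\xi^{-1}\chi_{B/2}\star U^\flat$.
For $|b|\le2/B$, its Fourier transform equals $1-\widehat U(s)/\bar\xi$.
Since $\int U=\bar\xi$,
\[
|H|_1\le\bar\xi^{-1}\int_0^\infty|U(u)|\,\big|\chi_{B/2}-e^{-u/t}\chi_{B/2}(\cdot-u)\big|_1\,du
\ll L^{\beta+2}\int_0^\infty\frac{\min\{1,u/B\}}{(1+u)^{\beta}}\,du.
\]
The last integral is bounded by a negative power of $B$, so $|H|_1\le\frac12$ for large $t$.
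This proves the first statement.

It also shows that $\Lambda=\bar\xi^{-1}(\chi_B+\chi_B\star\sum_{k\ge1}H^{\star k})$.
Now $|\chi_B|_*\ll B^{\beta-1}$ and $|H|_*\ll L^{\beta+2}B^{\beta-1}$, so the second statement follows from~\eqref{eq:alg}.
\end{proof}

The next result takes the place of the renewal equation.

\begin{lemma} \label{lem:renewal}
Uniformly for $|b|\le2/B$,
\[
\widehat I(s)=\frac{\widehat V(s)\widehat W(s)}{s\,\widehat U(s)}+\widehat G(s)+O(t^{-\beta}).
\]
\end{lemma}

\begin{proof}
Expand $E_1\cdots E_{n-1}=\prod_{j=1}^{n-1}(1+\Delta_j)$, and group the terms according to the last index $n-k-1$ at which the summand $1$ is chosen. This gives
\begin{equation} \label{eq:expand}
E_1\cdots E_{n-1}=\sum_{0\le k\le\min\{Q-1,\,n-2\}}E_1\cdots E_{n-k-2}\;\Delta_{n-k}\cdots\Delta_{n-1}\;+\;R_n,
\end{equation}
where
\[
R_n=\begin{cases}\Delta_1\cdots\Delta_{n-1} & n\le Q \\ E_1\cdots E_{n-Q-1}\,\Delta_{n-Q}\cdots\Delta_{n-1} & n>Q.\end{cases}
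\]

Let $H$ be either $\hat w$ or $\Delta_0$.
For $1\le n\le t^2$, multiply~\eqref{eq:expand} by $\hat v\;H\circ F^{nL}$ and integrate.
The block $n-k-1$ is absent from the $k$th term.
After localization, the factors on its two sides depend on coordinates at least $4\ell$ apart.
By Proposition~\ref{prop:loc} and~\eqref{eq:mix}, the $k$th term differs negligibly from $P_{n-k-2}\,M_k(H)$, where
\[
P_j=\int\hat v\,E_1\cdots E_j\,d\mu,
\qquad
M_k(H)=\int\Delta_1\cdots\Delta_k\;H\circ F^{(k+1)L}\,d\mu.
\]

Next, $|\Delta_j|\le|s|\xi_j\ll B^{-1}\sum_{jL\le i<(j+1)L}\Phi\circ F^i$.
So for $n>Q$, estimate~\eqref{eq:quasi} shows that $R_n$ contributes $O(t^2(L/B)^Q)=O(t^{-\beta-8})$.

We now sum over $n\le t^2$. Let $P=\sum_{j\ge0}P_j$, and note that $|P_j|\le te^{-j/t}$. The tails of all the series are negligible, so
\begin{align} \label{eq:sum}
\sum_{n\ge1}\int\hat v\,E_1\cdots E_{n-1}\;H\circ F^{nL}\,d\mu
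& =P\sum_{k=0}^{Q-1}M_k(H) \\ \nonumber
& \quad+\sum_{n=1}^Q\int\hat v\,\Delta_1\cdots\Delta_{n-1}\;H\circ F^{nL}\,d\mu+O(t^{-\beta-6}).
\end{align}

For $H=\Delta_0$, the left-hand side is $\sum_{n\ge1}(P_n-P_{n-1})=-P_0$.
The right-hand side is $-sP\widehat U+\widehat V-P_0+O(t^{-\beta-6})$.
Since $|s\widehat U|\gg t^{-1}$, we obtain $P=\widehat V/(s\widehat U)+O(t^{-\beta-5})$.

For $H=\hat w$, equation~\eqref{eq:sum} reads $\widehat I=P\widehat W+\widehat G+O(t^{-\beta-6})$.
The result follows since $|\widehat W|\ll t$.
\end{proof}

\begin{cor} \label{cor:low}
$(I^\flat\star\chi_B)(t)\ll B^{3\beta}t^{-\zeta}$.
\end{cor}

\begin{proof}
The function $\widehat V\widehat W/s$ is the Laplace transform of
$A(\tau)=\iint_{u+u'\le\tau}V(u)W(u')\,du\,du'$.
Let $V_1(\tau)=\int_0^\tau V$ and $W_1(\tau)=\int_0^\tau W$.
As $\int V=\int W=0$, both are $O(L^{\beta+2}(1+\tau)^{-(\beta-1)})$.
Cutting the triangle $\{u+u'\le\tau\}$ into a square and two smaller triangles,
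\[
A(\tau)=V_1(\tfrac\tau2)W_1(\tfrac\tau2)+\int_{\tau/2}^\tau V(u)W_1(\tau-u)\,du+\int_{\tau/2}^\tau W(u)V_1(\tau-u)\,du.
\]
Hence $|A(\tau)|\ll L^{2\beta+4}(1+\tau)^{-\zeta}\log(2+\tau)$.

By Fourier inversion, Proposition~\ref{prop:inverse} and Lemma~\ref{lem:renewal},
\[
(I^\flat\star\chi_B)(t)=(\Lambda\star A^\flat)(t)+(\chi_B\star G^\flat)(t)+O(t^{-\beta}).
\]
The second term is $O(B^\beta t^{-\beta})$ by~\eqref{eq:alg}.
The first is at most
\[
|\Lambda|_1\sup_{\tau\ge t/2}|A(\tau)|+\sup_{\tau\ge t/2}|\Lambda(\tau)|\int_0^{t/2}|A|
\ll B^{2\beta}L^{2\beta+4}(\log t)^2\,t^{-\zeta},
\]
where we used $\zeta\le\beta$ and $\beta>1$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:poly}}
Write $I=I'+I''$, where $I'=\sum_{1\le n\le B^3}I_n$. Then
\[
I^\flat\star\chi_\delta=I^\flat\star\chi_B+(I')^\flat\star(\chi_\delta-\chi_B)+(I'')^\flat\star(\chi_\delta-\chi_B).
\]
We evaluate each term at $t$. The first is estimated in Corollary~\ref{cor:low}.

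By Proposition~\ref{prop:few}, $|I'(\tau)|\ll(B^3L)^{\beta+2}(1+\tau)^{-\beta}$.
The kernels $\chi_\delta$ and $\chi_B$ are bounded in $L^1$ and have negligible mass outside $[-t/2,t/2]$.
So the second term is $O((B^3L)^{\beta+2}t^{-\beta})$.

The Fourier transform of $\chi_\delta-\chi_B$ is supported in $\{B^{-1}\le|b|\le2/\delta\}$. So the third term is negligible by Lemma~\ref{lem:high}.

Since $3(\beta+2)<10\beta$, Proposition~\ref{prop:smooth} now gives
$\rho_{v,w}(t)-\rho^0_{v,w}(t)\ll B^{10\beta}t^{-\zeta}=t^{-\zeta+\eps}$.
The last assertion of the theorem follows from~\eqref{eq:Gamma}.
\end{pfof}

\section{Estimates for the Cram\'er exponent}
\label{sec:kappa}

Subsection~\ref{sec:ae} proves Theorem~\ref{thm:ae}.
Subsections~\ref{sec:period} and~\ref{sec:dim} give bounds for an individual roof function.

\subsection{Almost every roof function}
\label{sec:ae}

\begin{pfof}{Theorem~\ref{thm:ae}}
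Let $D^i$ be the delay of $f^i$.
The function $f^0+\sum\lambda_if^i$ has delay $D_\lambda=D^0+\sum\lambda_iD^i$. Write $\Xi_\lambda$ for the corresponding function in Definition~\ref{def:kappa}.
It suffices to consider $\lambda$ in a fixed ball.

For $z=(z_1,\dots,z_k)\in(\Sigma\times\cA)^k$, consider the matrix $(D^i(z_j))_{1\le i,j\le k}$.
Its determinant is nonzero on a set of positive $m^k$-measure. This follows from linear independence by induction on $k$, expanding along the last column.
So there is a set $\Omega$ of positive measure on which the determinant is bounded away from zero and all the $D^i(z_j)$, including those with $i=0$, are bounded.
Define
\[
H(z,\lambda,b)=\sum_{j=1}^k|1-e^{ibD_\lambda(z_j)}|^2.
\]
For $z\in\Omega$, the affine map $\lambda\mapsto(D_\lambda(z_j))_j$ has Jacobian bounded below and takes our ball into a fixed cube.
If $H(z,\lambda,b)\le\rho^2$, then each coordinate of the image is within $O(\rho/b)$ of $(2\pi/b)\Z$. Hence
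\begin{equation} \label{eq:Leb}
{\rm Leb}\{\lambda:H(z,\lambda,b)\le\rho^2\}\ll\rho^k
\quad\text{for $z\in\Omega$, $b\ge1$, $\rho>0$.}
\end{equation}

Let $n\ge1$ and $\rho\in(0,1]$. Choose a $\rho$-dense grid of $O(\rho^{-1})$ points in $[n,n+1]$.
Suppose that $\Xi_\lambda(b)\le\rho^2$ for some $b\in[n,n+1]$, and let $b'$ be a grid point within $\rho$ of $b$.
On $\Omega$ we have $H(z,\lambda,b')\le2H(z,\lambda,b)+O(\rho^2)$, so $\int_\Omega H(z,\lambda,b')\,dm^k\ll\rho^2$.
By Markov's inequality, $H(z,\lambda,b')\ll\rho^2$ on at least half of $\Omega$.
By~\eqref{eq:Leb} and Fubini, for each $b'$ this happens only on a set of $\lambda$ of measure $O(\rho^k)$.
Therefore
\[
{\rm Leb}\big\{\lambda:\textstyle\min_{[n,n+1]}\Xi_\lambda\le\rho^2\big\}\ll\rho^{k-1}.
\]
Take $\rho=n^{-c}$ with $c>1/(k-1)$.
By Borel-Cantelli, the exponent is at most $2c$ for almost every $\lambda$.
\end{pfof}

\subsection{Periodic data and approximate eigenfunctions}
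\label{sec:period}

Let $\cA_0\subset\cA$ be finite, let $Z=\cA_0^\Z$, and let $f$ be tempered.
We write $o^\infty$ for the constant sequence with symbol $o$.

\begin{prop} \label{prop:period}
(a) Let $x\in Z$, $a\in\cA_0$, $n\ge1$, and set $Z_n(x)=\{x'\in\Sigma:x'\sim_{2n}x\}$.
There is a constant $C>1$, independent of $x$, $a$ and $n$, such that $\mu(Z_n(x))\ge C^{-n}$ and
\[
\frac{1}{\mu(Z_n(x))}\int_{Z_n(x)}|D_f(x',a)-D_f(x,a)|\,d\mu(x')\le Cn\gamma^n.
\]
(b) Let $o\in\cA_0$, and let $y\in Z$ with $F^py=y$.
Then $f_p(y)-pf(o^\infty)$ is a sum of $p$ values of $D_f$ on $Z\times\cA_0$.
\end{prop}

\begin{proof}
(a) The lower bound follows from~\eqref{eq:quasi}.
For $|j|\le n$, the $j$th terms of the two delays differ by $O(\theta^n)$, because $\Phi$ is bounded on $Z$.
For $|j|>n$, the $j$th term of each delay has average $O(\gamma^{|j|})$ in absolute value.
This is clear when the $j$th symbol lies in $\cA_0$. For $x'$ and $|j|>2n$, it follows from~\eqref{eq:quasi} and~\eqref{eq:omega}.
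\\[.75ex]
(b) Let $x_i=o$ for $i\le0$ and $x_i=y_i$ for $i\ge1$.
The series $\sum_{j\in\Z}(f(F^{j+p}x)-f(F^jx))$ telescopes to $f_p(y)-pf(o^\infty)$.
On the other hand, $F^px$ differs from $x$ only in the $p$ coordinates $-p<i\le0$.
Changing these one at a time expresses the series as a sum of $p$ delays.
\end{proof}

\begin{cor} \label{cor:Dio}
The exponent $\kappa(\varphi)$ is finite in each of the following cases.
\begin{itemize}
\parskip=-2pt
\item[(a)] There are three fixed points of $F$ at which $\varphi$ takes values $\cL_1,\cL_2,\cL_3$, with $(\cL_1-\cL_3)/(\cL_2-\cL_3)$ Diophantine.
\item[(b)] The roof function $\varphi$ differs by the coboundary of a bounded H\"older function from the roof function $\bar\varphi$ of a Gibbs-Markov semiflow, and $\bar\varphi$ has no approximate eigenfunctions on some finite subsystem, in the sense of~\cite[Definition~2.3]{BBM}.
\end{itemize}
\end{cor}

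\begin{proof}
Suppose that $\kappa(\varphi)=\infty$, and let $\cA_0$ be any finite set of symbols.
By Proposition~\ref{prop:period}(a),
$|1-e^{ibD_\varphi}|\ll C^{n/2}\,\Xi_\varphi(b)^{1/2}+bn\gamma^n$ on $Z\times\cA_0$.
Take $n$ to be a large multiple of $\log b$. Then for each $\alpha>0$ there are arbitrarily large $b$ with
\begin{equation} \label{eq:res}
|1-e^{ibD_\varphi}|\le b^{-\alpha}\quad\text{on $Z\times\cA_0$.}
\end{equation}

In case~(a), Proposition~\ref{prop:period}(b) gives integers $n_1,n_2$ with $b(\cL_i-\cL_3)=2\pi n_i+O(b^{-\alpha})$.
So the ratio is within $O(|n_2|^{-\alpha-1})$ of $n_1/n_2$, where $|n_2|\asymp b$. This is impossible for large $\alpha$.

In case~(b), $D_\varphi=D_{\bar\varphi}$.
Fix $o\in\cA_0$ and set $\cL=\bar\varphi(o^\infty)$. For one-sided sequences $y$, define the Lipschitz function $H(y)=\sum_{j\ge1}(\bar\varphi(o^jy)-\cL)$.
If $x$ has past $\cdots oo$ and future $y$, then $D_{\bar\varphi}(x,o)=H(Fy)-H(y)-\bar\varphi(y)+\cL$.
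Let $u=e^{-ibH}$, which has Lipschitz constant $O(b)$.
By~\eqref{eq:res}, $|e^{ib\bar\varphi}\,u\circ F-e^{ib\cL}u|\le b^{-\alpha}$ on the subsystem.
Iterating this $O(\log b)$ times produces approximate eigenfunctions, a contradiction.
\end{proof}

Case~(b) is the hypothesis of~\cite[Theorems~3.2 and~6.4]{BBM}, so Theorem~\ref{thm:poly} recovers the rates proved there.

\subsection{Distribution of the delay}
\label{sec:dim}

The following criterion is a quantitative relative of the box dimension criterion in~\cite{Dolgopyat98b}.

\begin{prop} \label{prop:dim}
Let $\alpha\in(0,1]$.
Suppose that the distribution of $D_\varphi$ dominates a nonzero measure $\nu$ such that $\nu(J)\ll|J|^\alpha$ for all intervals $J$.
Then $\kappa(\varphi)\le2(1-\alpha)/\alpha$.
In particular, $\kappa(\varphi)=0$ unless the distribution of $D_\varphi$ is singular.
\end{prop}

\begin{proof}
We may assume that $\nu$ has compact support.
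For $b\ge1$, the part of the support where $|1-e^{iby}|\le\rho$ is covered by $O(b)$ intervals of length $O(\rho/b)$.
So it has measure $O(b^{1-\alpha}\rho^\alpha)$.
This is at most $\frac12\nu(\R)$ when $\rho$ is a small multiple of $b^{-(1-\alpha)/\alpha}$, and then $\Xi_\varphi(b)\gg\rho^2$.
\end{proof}

\part{Mixing rates for nonuniformly hyperbolic flows}

Section~\ref{sec:NUH} defines the flows that we consider, models them by tempered flows, and proves the main results.
Section~\ref{sec:ex} contains examples and lower bounds.

\section{Nonuniformly hyperbolic flows and time changes}
\label{sec:NUH}

\subsection{Reduction to tempered flows}

Let $T_t$ be a measurable flow or semiflow on a compact metric space $(M,d)$.
Let $Y\subset M$ and $\varphi:Y\to\R^+$ be such that $Fy=T_{\varphi(y)}y$ maps $Y$ into itself and preserves a probability measure $\mu$.
Let $\{Y_a:a\in\cA\}$ be a finite or countable partition of $Y$. The {\em symbols} of $y$ record the partition elements visited by $y,Fy,F^2y,\dots$.
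We call $y,y'\in Y$ {\em $n$-close} if $y=F^nz$ and $y'=F^nz'$, where $z$ and $z'$ have the same first $2n+1$ symbols.

\begin{defn} \label{def:NUH}
The flow is {\em nonuniformly hyperbolic} if there are constants $\beta>1$, $K\ge1$, $\theta\in(0,1)$, $\eta_0\in(0,1]$ for which the following hold.
\begin{itemize}
\item[(i)] The symbols are distributed according to a Gibbs-Markov measure.
\item[(ii)] $\inf\varphi>0$, $\;\sup_{Y_a}\varphi\ll\inf_{Y_a}\varphi$, and $\mu(\varphi>t)=O(t^{-\beta})$.
\item[(iii)] If $y,y'$ are $n$-close, $n\ge0$, then
\[
|\varphi(y)-\varphi(y')|+\int_0^{\min\{\varphi(y),\varphi(y')\}}d(T_uy,T_uy')\,du\ll\varphi(y)^K\theta^n.
\]
\item[(iv)] For $y\in Y$ and $\delta>0$,
\[
\int_0^{\varphi(y)}\sup_{u'\ge0,\,|u'-u|\le\delta}d(T_uy,T_{u'}y)\,du\ll\varphi(y)\,\delta^{\eta_0}.
\]
\end{itemize}
\end{defn}

The invariant measure $\mu_M$ is given by $\int_Mv\,d\mu_M=|\varphi|_1^{-1}\int_Y\int_0^{\varphi(y)}v(T_uy)\,du\,d\mu$.
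Condition~(iii) allows orbits to drift apart polynomially during an excursion from $Y$.
Condition~(iv) holds if orbits are uniformly H\"older in time, and it also permits the jumps that occur in billiards.

\begin{prop} \label{prop:lift}
A nonuniformly hyperbolic flow is modelled by a tempered flow, in the following sense.
Let $\eta\in(0,1]$. After replacing $\theta$ by $\theta^\eta$, each $v\in C^\eta(M)$ lifts to an element of $\cH^{\eta\eta_0}$ with norm $O({\|v\|}_{C^\eta})$.
Lifting does not change $\rho_{v,w}$, $\rho^0_{v,w}$, or the regularity of $t\mapsto w\circ T_t$ in $L^1$.
\end{prop}

\begin{proof}
Let $\Phi(x)=\max\{1,\sup_{Y_{x_0}}\varphi\}$.
For $y\in Y$, define $v(y,\cdot)\in L^1(\R)$ by $v(y,u)=1_{[0,\varphi(y))}(u)\,v(T_uy)$.
By~(iii) and H\"older's inequality,
\begin{equation} \label{eq:close}
\int_\R|v(y,u)-v(y',u)|\,du\ll{\|v\|}_{C^\eta}\,\varphi(y)^K\theta^{\eta n}
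\quad\text{for $n$-close $y,y'$.}
\end{equation}
Given $x\in\Sigma$, choose $z_n\in Y$ whose first symbols are $x_{-n},\dots,x_n$, and set $y_n=F^nz_n$.
Then $y_n$ and $y_k$ are $n$-close for $k\ge n$.
So the limits $\varphi(x)=\lim\varphi(y_n)$ and $v(x,\cdot)=\lim v(y_n,\cdot)$ exist and do not depend on the choices made.
By~(iii) and~\eqref{eq:close}, $\varphi$ is tempered and $v\in\cH$.

The values of $\varphi$, $v$, $w$ at $F^nz$ are within $O(\Phi^K\theta^{\eta n})$ of their values at $x$, whenever $z$ has first symbols $x_{-n},\dots,x_n$.
By stationarity, the process
$(\varphi(F^jy),\,v(F^jy,\cdot),\,w(F^jy,\cdot))_{j\ge0}$
therefore has the same distribution as its counterpart on $\Sigma$.
This distribution determines all the quantities in the last sentence of the proposition.

Finally, by~(iv) and Jensen's inequality,
$|v\circ T_\delta-v|_1\le{\|v\|}_{C^\eta}\big(\int d(T_\delta p,p)\,d\mu_M(p)\big)^\eta\ll{\|v\|}_{C^\eta}\,\delta^{\eta\eta_0}$.
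\end{proof}

We write $\kappa(\varphi)$ for the Cram\'er exponent of the lifted roof function.
Theorem~\ref{thm:poly} and Proposition~\ref{prop:lift} give the following.

\begin{thm} \label{thm:fixed}
Let $T_t$ be a nonuniformly hyperbolic flow, and let $\eta\in(0,1]$, $\eps\in(0,1)$.

\vspace{1ex}\noindent
(a) If $\kappa(\varphi)<\eps\eta\eta_0/(5\beta^2)$, then there is a constant $C>0$ such that
\begin{equation} \label{eq:Holder}
|\rho_{v,w}(t)-\rho^0_{v,w}(t)|\le C{\|v\|}_{C^\eta}{\|w\|}_{C^\eta}\,t^{-\zeta+\eps}
\quad\text{for all $v,w\in C^\eta(M)$, $t>1$.}
\end{equation}

\noindent
(b) If $\kappa(\varphi)<\infty$, for instance in the cases of Corollary~\ref{cor:Dio}, then there is an integer $r$ such that~\eqref{eq:main} holds for all $v,w\in C^\eta(M)$ for which $w$ has $r$ bounded derivatives along the flow.
\qed
\end{thm}

\subsection{Time changes}

Let $g:M\to(0,\infty)$ be H\"older.
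The {\em time change} $T^g_t$ follows the orbits of $T_t$ with speed $1/g$.
That is, $T^g_{\sigma_y(u)}y=T_uy$, where $\sigma_y(u)=\int_0^ug(T_{u'}y)\,du'$.
It preserves the measure $g\,d\mu_M/\int g\,d\mu_M$, and its return time to $Y$ is
\[
\varphi^g(y)=\int_0^{\varphi(y)}g(T_uy)\,du.
\]
We use this formula for H\"older functions $g$ of any sign. By~\eqref{eq:close}, $\varphi^g$ lifts to a tempered function on $\Sigma$, and it depends linearly on $g$.

\begin{prop} \label{prop:time}
If $T_t$ is nonuniformly hyperbolic, then so is $T^g_t$, with the same $\beta$ and $\eta_0$.
\end{prop}

\begin{proof}
Condition~(i) is unchanged. Conditions~(ii) and~(iv) persist because the maps $\sigma_y$ are uniformly bi-Lipschitz.

Let $g\in C^\alpha(M)$, let $y,y'$ be $n$-close, and set $\delta=\varphi(y)^K\theta^{\alpha n}$.
By~\eqref{eq:close}, $|\varphi^g(y)-\varphi^g(y')|\ll\delta$, and $|\sigma_y(u)-\sigma_{y'}(u)|\ll\delta$ for $u\le\min\{\varphi(y),\varphi(y')\}$.
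For such $u$, define $u'$ by $\sigma_{y'}(u')=\sigma_y(u)$. Then $|u-u'|\ll\delta$ and
\[
d(T^g_{\sigma_y(u)}y,\,T^g_{\sigma_y(u)}y')\le d(T_uy,T_uy')+d(T_uy',T_{u'}y').
\]
By~(iii) and~(iv), the integral of this over $u$ is $O(\delta+\varphi(y)\delta^{\eta_0})$.
The remaining values of $u\le\varphi(y)$ form an interval of length $O(\delta)$.
So~(iii) holds for $T^g_t$ with constants $K+1$ and $\theta^{\alpha\eta_0}$.
\end{proof}

For $x\in\Sigma$, the positive functional $g\mapsto\varphi^g(x)$ defines a finite measure $\nu_x$ on $M$.
It is the weak limit of the occupation measures of the excursions of the points $y_n$ in the proof of Proposition~\ref{prop:lift}.
The map $x\mapsto\nu_x$ is weakly continuous, and $\mu_M=|\varphi|_1^{-1}\int\nu_x\,d\mu$.

We call the flow {\em nontrivial} if $\supp\mu_M$ is not contained in a finite union of sets $\supp\nu_x$.
For a continuous flow, $\supp\nu_x$ is an orbit segment, so this holds unless $\mu_M$ is carried by a single closed orbit.

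\begin{lemma} \label{lem:rank}
Let $T_t$ be nontrivial, and let $\cB$ be a vector space of H\"older functions that is dense in $C(M)$.
Then the linear map $\cB\to L^1(m)$, $g\mapsto D_{\varphi^g}$, has infinite rank.
\end{lemma}

\begin{proof}
Suppose that the rank is finite, and fix $o\in\cA$.
Then $\cB_0=\{g\in\cB:D_{\varphi^g}=0,\;\varphi^g(o^\infty)=0\}$ has finite codimension in $\cB$.
If $g\in\cB_0$, then $D_{\varphi^g}$ vanishes on every finite subsystem by Proposition~\ref{prop:period}(a).
By Proposition~\ref{prop:period}(b), $\varphi^g_p(y)=0$ whenever $F^py=y$.

So the measures $\sum_{j=0}^{p-1}\nu_{F^jy}$, for periodic $y\in\Sigma$, all annihilate $\cB_0$.
Since $\cB$ is dense, they span a finite-dimensional space.
Choose a basis from among them, and let $M_0$ be the union of the supports of its elements.
Then $\supp\nu_y\subset M_0$ for all periodic $y$.
Periodic points are dense in $\Sigma$, so the same holds for all $y\in\Sigma$.
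Hence $\supp\mu_M\subset M_0$, contradicting nontriviality.
\end{proof}

Recall from~\cite{HSY92} that a Borel subset of a complete metric vector space is {\em shy} if some compactly supported probability measure vanishes on all of its translates, and that countable unions of shy sets are shy.
The complement of a shy set is called {\em prevalent}.

\begin{thm} \label{thm:time}
Let $T_t$ be a nontrivial nonuniformly hyperbolic flow, and let $\cB$ be a vector space of H\"older functions that is dense in $C(M)$.

\vspace{1ex}\noindent
(a) Let $\eta\in(0,1]$, $\eps\in(0,1)$, and let $k>1+10\beta^2/(\eps\eta\eta_0)$ be an integer.
There is a $k$-dimensional subspace $\cP\subset\cB$ with the following property.
For every H\"older function $g_0$ and Lebesgue almost every positive $g\in g_0+\cP$, the flow $T^g_t$ satisfies~\eqref{eq:Holder}.

\vspace{1ex}\noindent
(b) Suppose in addition that $\cB$ is a Fr\'echet space, continuously embedded in $C^\alpha(M)$ for some $\alpha>0$.
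Then for all positive $g$ outside a shy subset of $\cB$, the flow $T^g_t$ satisfies~\eqref{eq:Holder} for every $\eta$ and $\eps$.
In particular, $\rho_{v,w}(t)=O(t^{-(\beta-1)})$ for all H\"older observables $v,w$.
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:rank}, there are $g_1,\dots,g_k\in\cB$ such that $\varphi^{g_1},\dots,\varphi^{g_k}$ have linearly independent delays. Let $\cP$ be their span.
By Theorem~\ref{thm:ae}, for almost every $g\in g_0+\cP$,
\[
\kappa(\varphi^g)\le2/(k-1)<\eps\eta\eta_0/(5\beta^2).
\]
Now apply Proposition~\ref{prop:time} and Theorem~\ref{thm:fixed}(a).
\\[.75ex]
(b) The map $g\mapsto D_{\varphi^g}$ is continuous from $C^\alpha(M)$ to $L^1(m)$.
So $\Xi_{\varphi^g}(b)$ is jointly continuous in $g$ and $b$, and $g\mapsto\kappa(\varphi^g)$ is Borel.
By the proof of~(a), the set $\{g:\kappa(\varphi^g)>2/(k-1)\}$ is shy for each $k\ge2$.
Hence $\kappa(\varphi^g)=0$ outside a shy set, and Theorem~\ref{thm:fixed}(a) applies for all $\eta$ and $\eps$.
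\end{proof}

\begin{rmk}
If $M\subset\R^N$, then in part~(a) we can take $\cB$ to be the polynomials.
If $M$ is a manifold, then in part~(b) we can take $\cB=C^r(M)$ for any $0<r\le\infty$.
When $\varphi$ has moments of all orders, part~(b) gives superpolynomial decay for all H\"older observables.
\end{rmk}

\section{Examples}
\label{sec:ex}

\subsection{H\"older flows over Young towers}

Consider the setting of~\cite[Section~7.2]{BBM}, with $M$ compact and $(t,p)\mapsto T_tp$ H\"older for bounded $t$.
There is a Poincar\'e map $f=T_h:X\to X$, where $h$ is H\"older and bounded away from $0$ and $\infty$.
The map $f$ is modelled by a Young tower with induced map $F=f^\tau:Y\to Y$, and $\varphi=\sum_{j<\tau}h\circ f^j$.
Assume that $\mu(\tau>n)=O(n^{-\beta})$ with $\beta>1$. Then conditions~(i), (ii) and~(iv) hold.

By the contraction and expansion estimates in~\cite[Sections~3 and~7.1]{BBM}, there is $\theta\in(0,1)$ such that $n$-close points satisfy
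\begin{equation} \label{eq:tower}
d(f^jy,f^jy')\ll\theta^n\quad\text{for $0\le j<\tau(y)$.}
\end{equation}
Let $\alpha$ be a H\"older exponent for both $h$ and the flow.
By~\eqref{eq:tower}, the times at which the two orbits reach $f^jy$ and $f^jy'$ differ by $O(\tau\theta^{\alpha n})$ for $j\le\tau$.
So $d(T_uy,T_uy')\ll\theta^{\alpha n}+(\tau\theta^{\alpha n})^\alpha$ throughout the excursion.
Since $\tau\asymp\varphi$, condition~(iii) holds with $K=2$.

Thus Theorem~\ref{thm:fixed} applies to all of these flows, whether or not condition~(H) holds. So does Theorem~\ref{thm:time}, unless $\mu_M$ is carried by a closed orbit.

\subsection{Intermittent flows for which condition~(H) fails}
\label{sec:noH}

Let $\beta>1$ and $X=[0,1]\times[\frac12,1]\times[0,1]$. Define the injective map $f:X\to X$ by
\[
f(p,q,z)=\begin{cases}
\big(p(1+(2p)^{1/\beta}),\;q,\;z/3\big) & p\le\frac12 \\[.5ex]
\big(2p-1,\;(p+q)/2,\;(z+2)/3\big) & p>\frac12.
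\end{cases}
\]
The first coordinate is the intermittent map of~\cite{LSV99}, and the second is not contracted at all in the laminar phase.
Let $T_t$ be the suspension of $f$ with roof $1$, regarded as a semiflow on $M=X\times[0,1]$.

Let $Y=\{p>\frac12\}\subset X$, with first return time $\tau$.
The induced map in the coordinate $p$ is full branch Gibbs-Markov, and $\mu(\tau>n)\asymp n^{-\beta}$; see~\cite{Young99}.
Its absolutely continuous invariant measure lifts to $Y$, since the stable leaves $\{p={\rm const}\}$ are contracted at each return.
Estimate~\eqref{eq:tower} holds with $\theta=\frac12$, so Definition~\ref{def:NUH} is satisfied.
Each $\supp\nu_x$ is a finite union of line segments, so the flow is nontrivial and Theorem~\ref{thm:time} applies.

Given a time change $g$, set $G(q)=\int_0^1g(0,q,0,u)\,du$.
On $\{\tau=n\}$ we have $\varphi^g(p,q,z)=nG(\frac14+\frac q2)+o(n)$, uniformly as $n\to\infty$.
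Condition~(H) implies that the oscillation of $\varphi^g$ along stable leaves is uniformly bounded.
So for this inducing scheme it fails unless $G$ is constant on $[\frac12,\frac34]$.

\subsection{Infinite horizon Lorentz gases with variable speed}

Let $T_t$ be the billiard flow of a planar periodic Lorentz gas with infinite horizon, as in~\cite[Section~9.1]{BBM}.
Its phase space is $M=\mathcal Q\times{\mathbb S}^1$, where $\mathcal Q\subset\T^2$ is the table, and $\mu_M$ is Liouville measure.
The collision map $f$ is modelled by a Young tower~\cite{Young98,Chernov99}, and $\mu(\varphi>t)=O(t^{-2})$ by~\cite[Proposition~9.7]{BBM}.

By~\cite[Proposition~9.3]{BBM} and its proof, $n$-close points satisfy~\eqref{eq:tower} for all $j\le\tau$, and their corresponding collision times differ by $O(\theta^n)$.
Corresponding free flights are segments joining the same two scatterers.
So $d(T_uy,T_uy')\ll\theta^n$ unless $u$ is within $O(\theta^n)$ of a collision time.
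Since $\tau\ll\varphi$, Definition~\ref{def:NUH} holds with $\beta=2$ and $K=\eta_0=1$.
The flow is nontrivial, as each $\supp\nu_x$ is a finite union of segments.

\begin{cor}
For each $\eta\in(0,1]$ there is a finite-dimensional space $\cP$ of trigonometric polynomials on $\T^2\times{\mathbb S}^1$ with the following property.
For almost every positive $g\in1+\cP$, the billiard flow with speed $1/g$ satisfies $\rho_{v,w}(t)=O(t^{-1})$ for all $v,w\in C^\eta(M)$.
\qed
\end{cor}

These flows need not preserve a contact form. The admissible observables include the velocity, which jumps at every collision.

\subsection{Lower bounds}

We finish by showing that the exponent $\beta-1$ cannot be improved. The formula below is the one found in~\cite{MT17} for semiflows.

\begin{prop} \label{prop:lower}
Let $v,w$ be observables for which~\eqref{eq:main} holds.
Suppose that the time spent in $\supp v\cup\supp w$ during an excursion from $Y$ is uniformly bounded. Then
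\[
\rho_{v,w}(t)=\frac{\bar v\bar w}{|\varphi|_1}\int_t^\infty\mu(\varphi>u)\,du+O(t^{-\zeta+\eps}).
\]
\end{prop}

\begin{proof}
For each $y$, the integrand in the definition of $\rho^0_{v,w}(t)$ equals $\bar v\bar w$ outside a set of $u$ of bounded length.
Only points with $\varphi(y)>t$ contribute.
So $\rho^0_{v,w}(t)$ differs from the stated main term by $O(\mu(\varphi>t))=O(t^{-\beta})$.
\end{proof}

In the example of Subsection~\ref{sec:noH}, this applies to H\"older observables that vanish near $p=0$.
If they have positive means, then $\rho_{v,w}(t)\asymp t^{-(\beta-1)}$ as $t\to\infty$, for a prevalent set of time changes.

\end{document}
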